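\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\fv}{\operatorname{fv}}
\newcommand{\cH}{\mathcal{H}}

\title{Feedback vertex sets in planar graphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fv(G)$ be the least number of vertices meeting all the cycles of a graph $G$. We prove that a planar graph with $m$ edges and girth at least $g$ has $\fv(G)\le \frac{m}{g}$. This was conjectured by Dross, Montassier and Pinlou [Discrete Applied Mathematics, 2016], who obtained $\frac{4m}{3g}$, and it was known for $g\le 5$. The proof goes through a linear inequality valid for all graphs, with a correction term counting exceptional components, and it has two further consequences. If $G$ is also connected and has $n$ vertices, then $\fv(G)\le\frac{2m-n+2}{g+2}$, which extends to every girth a theorem of Kelly and Liu and of Shi and Xu for $g=5$. Moreover, for all $g\ge 6$ and $n\ge 2$, the maximum of $\fv(G)$ over the planar graphs of order $n$ and girth at least $g$ is exactly $\lfloor\frac{n-2}{g-2}\rfloor$.
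\end{abstract}

\section{Introduction}

All graphs are finite, simple and, unless stated otherwise, undirected. A \emph{feedback vertex set} of a graph $G$ is a set of vertices whose removal leaves a forest, and $\fv(G)$ denotes the smallest size of such a set. If $G$ has $n$ vertices, its largest induced forest thus has $n-\fv(G)$ vertices. The \emph{girth} of $G$ is the length of its shortest cycle, and is infinite if $G$ is a forest.

How large can $\fv(G)$ be when $G$ is planar? Borodin's acyclic $5$-coloring theorem~\cite{B79} gives $\fv(G)\le\frac{3n}{5}$. Albertson and Berman~\cite{AB79} conjectured the bound $\frac n2$, but counterexamples were found in 2026~\cite{CGJ26,J26,M26}. For girth at least $4$, Le~\cite{L18} proved $\fv(G)\le\frac{4n}{9}$, while Akiyama and Watanabe~\cite{AW87} conjectured $\frac{3n}{8}$ in the bipartite case. For girth at least $5$, Kowalik, Lu\v{z}ar and \v{S}krekovski~\cite{KLS10} conjectured the bound $\frac{3n}{10}$.

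For arbitrary girth, the following statement was proposed. Disjoint unions of cycles of length $g$ show that it cannot be improved.

\begin{conjecture}[Dross, Montassier and Pinlou, 2016~\cite{DMP16}]\label{conj:DMP}
If $G$ is a planar graph with $m$ edges and girth at least $g$, then $\fv(G)\le\frac mg$.
\end{conjecture}

The same authors proved it up to a constant factor.

\begin{theorem}[Dross, Montassier and Pinlou, 2016~\cite{DMP16}]\label{thm:DMP}
If $G$ is a planar graph with $m$ edges and girth at least $g$, then $\fv(G)\le\frac{4m}{3g}$.
\end{theorem}

The case $g=3$ of Conjecture~\ref{conj:DMP} is an easy induction, and the case $g=4$ follows from a theorem of Alon, Mubayi and Thomas~\cite{AMT01} on triangle-free graphs. The case $g=5$ is a consequence of the next result.

\begin{theorem}[Kelly and Liu, 2017~\cite{KL17}; Shi and Xu, 2017~\cite{SX17}]\label{thm:KL}
If $G$ is a connected planar graph with $n$ vertices, $m$ edges and girth at least $5$, then $\fv(G)\le\frac{2m-n+2}{7}$.
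\end{theorem}

To our knowledge, Conjecture~\ref{conj:DMP} was open for every $g\ge6$. In terms of the order, Theorem~\ref{thm:DMP} gives $\fv(G)\le\frac{4(n-2)}{3(g-2)}$, and Theorem~\ref{thm:KL} gives $\frac{2(n-2)}{7}$ for $g=6$.

There has been recent progress on the directed problem, in which only the directed cycles have to be met. Dreyer, Pinlou and Valicov~\cite{DPV26} obtained the bound $\frac{n-2}{g-2}$ for planar oriented graphs with no directed cycle shorter than $g$. Dreyer~\cite{D26} then showed that every oriented graph has a feedback vertex set of size at most $\frac{2n+m+h}{9}$, where $h$ counts the components lying in an exceptional family, and deduced new bounds for planar oriented graphs.

Our proof resembles that of~\cite{D26} in outline. Planarity is left out of the induction. A minimal counterexample is used to prove a linear inequality in $n$ and $m$ for all graphs, at the price of an additive term for each exceptional component, and Euler's formula is applied only at the end. In our setting the exceptional components may have any size and any connectivity, so we detect them with linear algebra instead of a list of configurations. This settles Conjecture~\ref{conj:DMP} and determines the extremal function for every girth $g\ge6$.

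\section{Contributions}

We write $n(G)$, $m(G)$ and $c(G)$ for the numbers of vertices, edges and connected components of $G$. The \emph{cyclomatic number} of $G$ is $\beta(G)=m(G)-n(G)+c(G)$, and it is zero exactly when $G$ is a forest.

Let $\cH$ be the family of connected bridgeless graphs whose cyclomatic number is odd. It contains the cycles, $K_4$, the cube and the dodecahedron. Every graph of $\cH$ has minimum degree at least $2$. For $K\in\cH$ we put
\[
w(K)=\frac{\beta(K)+1}{2}=\frac{m(K)-n(K)+2}{2}.
\]
Removing a vertex of degree at most $3$ lowers the cyclomatic number by at most $2$. Since $\beta(K)$ is odd, this gives the following.

\begin{fact}\label{fact:subcubic}
If $K\in\cH$ has maximum degree at most $3$, then $\fv(K)\ge w(K)$.
\end{fact}

Our main tool says that $\fv(G)$ is always bounded by the total value of $w$ on some disjoint members of $\cH$.

\begin{theorem}\label{thm:main}
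Every graph $G$ has a subgraph $H$, possibly empty, whose components $K_1,\dots,K_h$ all belong to $\cH$ and such that
\[
\fv(G)\le\frac{m(H)-n(H)+2h}{2}=\sum_{i=1}^h w(K_i).
\]
\end{theorem}

Theorem~\ref{thm:main} is closely related to classical work on the maximum genus $\gamma_M$. For a connected graph, Xuong's theorem~\cite{X79} implies $\fv\le\beta-\gamma_M$, and Theorem~\ref{thm:main} can be derived from this and Nebesk\'y's min--max formula for $\gamma_M$~\cite{N81}. For cubic graphs, the connection of $\fv$ with matroid parity and maximum genus is well established~\cite{LR18,S88,UKG88}. We therefore claim no priority for the inequality itself, and give a short direct proof in Section~\ref{sec:proof}. Our contribution is the application to planar graphs, which rests on the fact that $w$ is half the number of faces.

\begin{lemma}\label{lem:faces}
If $K\in\cH$ is planar and has girth at least $g\ge 3$, then
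\[
w(K)\le\frac{m(K)}{g},\qquad
w(K)\le\frac{2m(K)-n(K)+2}{g+2},\qquad
w(K)\le\frac{n(K)-2}{g-2}.
\]
\end{lemma}

\begin{proof}
By Euler's formula, a plane embedding of $K$ has $2w(K)$ faces. As $K$ has minimum degree at least $2$, a facial walk never turns back along the edge it has just used. Each facial walk therefore contains a cycle and has length at least $g$. The lengths of the facial walks sum to $2m(K)$, so $g\,w(K)\le m(K)$. Adding or subtracting the identity $2w(K)=m(K)-n(K)+2$ yields the other two inequalities.
\end{proof}

The first consequence is Conjecture~\ref{conj:DMP}.

\begin{corollary}\label{cor:DMP}
Every planar graph $G$ with $m$ edges and girth at least $g\ge3$ satisfies $\fv(G)\le\frac mg$.
\end{corollary}

\begin{proof}
Take $K_1,\dots,K_h$ as in Theorem~\ref{thm:main}. These graphs are planar, pairwise disjoint and of girth at least $g$. By Lemma~\ref{lem:faces},
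\[
\fv(G)\le\sum_{i=1}^h w(K_i)\le\sum_{i=1}^h\frac{m(K_i)}{g}\le\frac mg. \qedhere
\]
\end{proof}

For connected graphs we obtain a sharper inequality, whose case $g=5$ is Theorem~\ref{thm:KL}.

\begin{corollary}\label{cor:linear}
Every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least $g\ge3$ satisfies $\fv(G)\le\frac{2m-n+2}{g+2}$.
\end{corollary}

\begin{proof}
Take $H$ as in Theorem~\ref{thm:main} and let $q=n-n(H)$. Contracting each component of $H$ turns $G$ into a connected multigraph on $h+q$ vertices, so $m\ge m(H)+h+q-1$. Together with Lemma~\ref{lem:faces}, this gives
\[
(g+2)\fv(G)\le 2m(H)-n(H)+2h\le 2(m-h-q+1)-(n-q)+2h\le 2m-n+2. \qedhere
\]
\end{proof}

Finally, we bound $\fv(G)$ in terms of the order alone. From girth $6$ on, the bound is attained for every $n$, thanks to the graphs constructed in Section~\ref{sec:construction}.

\begin{proposition}\label{prop:construction}
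For all integers $g\ge6$ and $j\ge1$, there is a $2$-connected plane graph of maximum degree at most $3$ and girth $g$ that has exactly $2j$ faces, all of length $g$.
\end{proposition}

\begin{corollary}\label{cor:order}
Every planar graph $G$ with $n\ge2$ vertices and girth at least $g\ge3$ satisfies $\fv(G)\le\lfloor\frac{n-2}{g-2}\rfloor$. For all $g\ge6$ and $n\ge2$, equality holds for some such graph.
\end{corollary}

\begin{proof}
Take $H$ as in Theorem~\ref{thm:main}. If $h=0$ then $\fv(G)=0$. Otherwise, Lemma~\ref{lem:faces} gives
\[
\fv(G)\le\frac{n(H)-2h}{g-2}\le\frac{n-2}{g-2}.
\]

Now let $g\ge6$ and $j=\lfloor\frac{n-2}{g-2}\rfloor$. If $j=0$, the edgeless graph attains the bound. If $j\ge1$, let $K$ be the graph given by Proposition~\ref{prop:construction}. It has $gj$ edges, hence $(g-2)j+2\le n$ vertices by Euler's formula. Its cyclomatic number is $2j-1$, so $K\in\cH$, and $\fv(K)\ge j$ by Fact~\ref{fact:subcubic}. It remains to add isolated vertices until the order is $n$.
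\end{proof}

For instance, a planar graph of girth at least $6$ on $n\ge 2$ vertices has an induced forest on at least $\frac{3n+2}{4}$ vertices, and this is best possible.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound $\fv$ by an algebraic parameter $\mu$, and then study a minimal counterexample to the statement of the theorem for $\mu$. The use of alternating forms is due to Lov\'asz~\cite{L79}, and the pairing of adjacent edges comes from~\cite{FGM88,X79}. The study of the kernel is modeled on the algebraic treatment of matchings, see~\cite{G00}.

\subsection{A bound in terms of alternating forms}

Give each edge of a graph $G$ an arbitrary direction. A \emph{flow} is a vector $x\in\mathbb R^{E(G)}$ such that, at each vertex, the sum over the entering edges equals the sum over the leaving edges. The flows form a vector space $Z(G)$ of dimension $\beta(G)$, and an edge is a bridge if and only if all flows vanish on it. For a subgraph $G'$, we identify $Z(G')$ with the space of flows of $G$ that vanish outside $E(G')$.

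A \emph{cherry} is a pair $(e,f)$ of distinct edges with a common end, called its \emph{center}. It defines an alternating bilinear form on $Z(G)$ by
\[
\omega_{e,f}(x,y)=x_ey_f-x_fy_e .
\]
Let $\Omega(G)$ be the linear span of these forms. Let $r(G)$ be the maximum rank of a form in $\Omega(G)$, which is even because the forms are alternating. We set
\[
\mu(G)=\beta(G)-\frac{r(G)}{2}.
\]

\begin{lemma}\label{lem:mu}
Every graph $G$ satisfies $\fv(G)\le\mu(G)$.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega(G)$ have rank $r(G)=2k$. Then the $k$-th exterior power of $\omega$ is nonzero. Write $\omega$ as a linear combination of the forms $\omega_{e,f}$ and expand this power. Some term is nonzero, so there are cherries $(e_1,f_1),\dots,(e_k,f_k)$ with $\omega_{e_1,f_1}\wedge\dots\wedge\omega_{e_k,f_k}\neq0$. This means that the $2k$ linear forms $x\mapsto x_{e_i}$ and $x\mapsto x_{f_i}$ are linearly independent on $Z(G)$.

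Delete the centers of these $k$ cherries. The flows of the remaining graph vanish on all the edges $e_i$ and $f_i$, so its cyclomatic number is at most $\beta(G)-2k$. As long as a cycle remains, delete one of its vertices, which lowers the cyclomatic number by at least $1$. We reach a forest after deleting at most $k+(\beta(G)-2k)=\mu(G)$ vertices in total.
\end{proof}

We will need a single form that has maximum rank on several subspaces at once.

\begin{lemma}\label{lem:generic}
For every graph $G$, there is a form $\omega\in\Omega(G)$ of rank $r(G)$ whose restriction to $Z(G-e)$ has rank $r(G-e)$ for every edge $e$.
\end{lemma}

\begin{proof}
When restricted to $Z(G-e)$, the form of a cherry containing $e$ becomes zero, and the forms of the other cherries become the generators of $\Omega(G-e)$. Restriction is thus a linear map from $\Omega(G)$ onto $\Omega(G-e)$. It follows that each of the finitely many rank conditions is satisfied by some form of $\Omega(G)$. Each of them therefore holds wherever a suitable minor, which is a nonzero polynomial function on $\Omega(G)$, does not vanish. The product of these minors is a nonzero polynomial on a real vector space, and any point where it does not vanish is a suitable $\omega$.
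\end{proof}

By Lemma~\ref{lem:mu}, Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:mu}
Every graph $G$ contains pairwise vertex-disjoint subgraphs $K_1,\dots,K_h\in\cH$, with $h\ge0$, such that $\mu(G)\le\sum_{i=1}^h w(K_i)$.
\end{proposition}

For the rest of this section, $G$ is a counterexample to Proposition~\ref{prop:mu} with $n(G)+m(G)$ as small as possible. The proposition holds for each proper subgraph $G'$ of $G$, and the subgraphs it provides are also subgraphs of $G$. Consequently,
\begin{equation}\label{eq:min}
\mu(G')<\mu(G)\qquad\text{for every proper subgraph $G'$ of $G$.}
\end{equation}
We fix a form $\omega$ as in Lemma~\ref{lem:generic} and denote its kernel by
\[
N=\{x\in Z(G):\ \omega(x,y)=0\text{ for all }y\in Z(G)\}.
\]
Since $\dim N=\beta(G)-r(G)$, we have
\begin{equation}\label{eq:mu}
\mu(G)=\frac{\beta(G)+\dim N}{2}.
\end{equation}

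\subsection{Elimination of bridges and of edges avoided by the kernel}

\begin{lemma}\label{lem:bridge}
$G$ has no isolated vertex and no bridge.
\end{lemma}

\begin{proof}
Deleting an isolated vertex or a bridge does not change the space of flows. It does not change $\Omega$ either, because the form of a cherry containing a bridge is zero. Hence it does not change $\mu$, contrary to~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:support}
For every edge $e$ of $G$, there is a flow $y\in N$ with $y_e\ne0$.
\end{lemma}

\begin{proof}
Suppose that all the flows of $N$ vanish on $e$, so that $N\subseteq Z(G-e)$. By Lemma~\ref{lem:bridge}, $Z(G-e)$ has dimension $\beta(G)-1$. The kernel of the restriction of $\omega$ to $Z(G-e)$ contains $N$. By the choice of $\omega$, we get
\[
r(G-e)\le\beta(G)-1-\dim N=r(G)-1 .
\]
Both $r(G-e)$ and $r(G)$ are even, so $r(G-e)\le r(G)-2$. Therefore
\[
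\mu(G-e)\ge\beta(G)-1-\frac{r(G)-2}{2}=\mu(G),
\]
contrary to~\eqref{eq:min}.
\end{proof}

\subsection{Elimination of cherries that do not vanish on the kernel}

\begin{lemma}\label{lem:cherry}
For every cherry $(e,f)$ and all $x,y\in N$, we have $x_ey_f=x_fy_e$.
\end{lemma}

\begin{proof}
Suppose that $\omega_{e,f}(x,y)\ne0$. In particular, $x$ and $y$ are linearly independent. Let $W$ be a complement of $N$ in $Z(G)$. Then $W$ has dimension $r(G)$ and $\omega$ is nondegenerate on $W$.

Take a basis of $W$ and append $x$ and $y$ to it. On the span of these $r(G)+2$ vectors, the matrix of $\omega+\varepsilon\omega_{e,f}$ has the shape
\[
\begin{pmatrix}A+\varepsilon B&\varepsilon C\\-\varepsilon C^{\mathsf T}&\varepsilon D\end{pmatrix}.
\]
Here $A$ is the matrix of $\omega$ on $W$, and $D$ is the $2\times2$ matrix of $\omega_{e,f}$ on the span of $x$ and $y$. Both are invertible. Factoring $\varepsilon$ out of each of the last two rows shows that the determinant equals $\varepsilon^2(\det A\det D+O(\varepsilon))$, which is nonzero for small $\varepsilon\ne0$. So $\Omega(G)$ contains a form of rank at least $r(G)+2$, contradicting the definition of $r(G)$.
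\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Let $K_1,\dots,K_h$ be the components of $G$. We have $Z(G)=Z(K_1)\oplus\dots\oplus Z(K_h)$. Each cherry lies in one component, so these subspaces are pairwise orthogonal for $\omega$. Hence $N=N_1\oplus\dots\oplus N_h$, where $N_i$ is the kernel of the restriction of $\omega$ to $Z(K_i)$.

We claim that $\dim N_i=1$ for each $i$. By Lemma~\ref{lem:bridge}, $K_i$ has an edge $e_i$, and by Lemma~\ref{lem:support}, $N_i\neq\{0\}$. Suppose that $x\in N_i$ vanishes on an edge $e$, and let $(e,f)$ be a cherry. Choose $y\in N$ with $y_e\ne0$. Lemma~\ref{lem:cherry} gives $x_fy_e=x_ey_f=0$, so $x$ also vanishes on $f$. As $K_i$ is connected, the only flow of $N_i$ that vanishes on $e_i$ is the zero flow. This proves the claim.

The restriction of $\omega$ to $Z(K_i)$ thus has rank $\beta(K_i)-1$, and this rank is even. Since $K_i$ is also bridgeless, it belongs to $\cH$. Finally, \eqref{eq:mu} gives
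\[
\mu(G)=\sum_{i=1}^h\frac{\beta(K_i)+1}{2}=\sum_{i=1}^h w(K_i).
\]
So $G$ is not a counterexample. This proves Proposition~\ref{prop:mu}, and with it Theorem~\ref{thm:main}. \qed

\section{Proof of Proposition~\ref{prop:construction}}\label{sec:construction}

For $j=1$, take a cycle of length $g$. For $j\ge2$, we glue together copies of two plane graphs, which we call \emph{pieces}. Let $s=\lfloor g/2\rfloor$ and $t=\lceil g/2\rceil$, so that $3\le s\le t\le s+1$.

\subsection{The two pieces}

The piece $T$ is the subdivision of $K_4$ in which the edges of the three perfect matchings become paths of lengths $2$, $t-1$ and $s-1$, respectively. Its four faces have length $g$. We choose one of them and call its boundary a \emph{ring of type $A$}.

The piece $P$ is the subdivision of the prism with triangles $u_1u_2u_3$ and $v_1v_2v_3$ in which the edges become paths of the following lengths.
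\begin{center}
\begin{tabular}{|ccc|ccc|ccc|}
\hline
$u_2u_3$&$u_3u_1$&$u_1u_2$&$v_2v_3$&$v_3v_1$&$v_1v_2$&$u_1v_1$&$u_2v_2$&$u_3v_3$\\
\hline
$2$&$t-1$&$s-1$&$t-1$&$2$&$t-1$&$1$&$1$&$s-2$\\
\hline
\end{tabular}
\end{center}
The three faces coming from the quadrilaterals of the prism have length $s+t=g$. The facial cycle through $u_1,u_2,u_3$ has length $g$ and is a ring of type $A$. The facial cycle through $v_1,v_2,v_3$ has length $2t\ge g$, and we call it a \emph{ring of type $B$}. These two rings are vertex-disjoint.

The vertices of degree $3$ of a piece are its \emph{branch vertices}. Each ring carries three of them, pairwise nonadjacent, and their spacing depends only on the type of the ring. In both pieces, every subdivided edge has length at most $t-1\le g/2$.

\begin{lemma}\label{lem:pieces}
The pieces $T$ and $P$ have girth $g$.
\end{lemma}

\begin{proof}
A piece has at most five faces, so every cycle has at most two faces on one of its sides. If there is only one, the cycle is facial and has length at least $g$. If there are two, they share exactly one subdivided edge, and the cycle has length at least $2g-2(t-1)\ge g$.
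\end{proof}

\subsection{Gluing the pieces}

Write $j-1=3k+\ell$ with $k\ge0$ and $\ell\in\{0,1,2\}$. Form a sequence of $2k$ copies of $P$. Put a copy of $T$ in front if $\ell\ge1$, and another one at the end if $\ell=2$. We glue every two consecutive pieces along rings of the same type, using each ring at most once. For $1\le i\le k$, the copies of $P$ numbered $2i-1$ and $2i$ are glued along their rings of type $B$. All the other gluings are along rings of type $A$.

Each gluing is done as follows. The two rings are copies of the same cycle with three marked vertices. We fix a direction on this cycle, and identify each vertex of the first ring with the successor of the corresponding vertex of the second. Since the branch vertices of a ring are nonadjacent, no two branch vertices are identified, and the maximum degree remains $3$. Since both rings bound faces, the graph built so far can be drawn on one side of the common ring and the new piece on the other.

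The resulting plane graph is $2$-connected. Each of the $2k+\ell-1$ gluings removes two faces, so the number of faces is
\[
5\cdot 2k+4\ell-2(2k+\ell-1)=6k+2\ell+2=2j .
\]
All the rings of type $B$ have been used, so every face has length $g$.

It remains to check that gluing creates no cycle shorter than $g$. Suppose that a piece $Q$ is glued along a ring $R$ to a graph $G'$ of girth $g$. By Lemma~\ref{lem:pieces}, we need only consider a cycle $C$ contained in neither $G'$ nor $Q$. Such a cycle contains two edge-disjoint paths $P_1\subseteq G'$ and $P_2\subseteq Q$, each having two distinct ends on $R$ and no other vertex or edge in $R$.

As $R$ has length at most $2t$, the ends of $P_1$ are joined in $R$ by a path of length at most $t$. This path forms with $P_1$ a cycle of $G'$, so $P_1$ has length at least $g-t=s$. The ends of $P_2$ are branch vertices of $Q$, so they are joined in $R$ by a path of length at most $t-1$. In the same way, $P_2$ has length at least $g-t+1=s+1$. Thus $C$ has length at least $2s+1\ge g$. \qed

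\section{Conclusion}

Planarity was used only to count the faces of the exceptional components, so the argument extends to other surfaces. Suppose that $G$ has Euler genus $\gamma$ and girth at least $g$, and let $\gamma_i$ be the Euler genus of the graph $K_i$ given by Theorem~\ref{thm:main}. Then $K_i$ has a cellular embedding with $2w(K_i)-\gamma_i$ faces, each of length at least $g$. Moreover $\sum_i\gamma_i\le\gamma$, because the Euler genus is additive over components~\cite{MT01}. It follows that
\[
\fv(G)\le\frac mg+\frac\gamma2 .
\]

Corollary~\ref{cor:order} determines the smallest possible order of a largest induced forest in planar graphs of girth at least $g$ for every $g\ge6$, but it does not do so for $g\le5$. In that range, Euler's formula allows only finitely many plane graphs of maximum degree $3$ in which every face is bounded by a cycle of length $g$. Large graphs with all faces of length $g$ then contain vertices of higher degree. Deleting such a vertex can lower the cyclomatic number by $3$ or more, whereas Lemma~\ref{lem:mu} counts at most $2$ per vertex. The conjectures of Akiyama and Watanabe and of Kowalik, Lu\v{z}ar and \v{S}krekovski are therefore not settled here. A natural next step is to look for a version of Theorem~\ref{thm:main} that takes these vertices into account.

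\end{document}
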